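\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}

\title{Complexity and continuity of convex representations of maximal
monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal monotone operator is represented by many convex functions,
some of which are fixed points of a conjugation. We determine when a
representation can be chosen so as to be computable, or continuous in
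the operator. For operators on $\R^n$ whose reflected resolvent is
$L$-Lipschitz, evaluating the best choice takes $(1-L^4)^{-\Theta(n)}$
calls to the resolvent, up to polynomial factors, and the upper bound is
achieved by a fixed point. In an infinite-dimensional separable Hilbert
space, a choice that turns graph convergence into Mosco convergence
exists if and only if $L\le1/\sqrt2$. We also show that every choice is
NP-hard to evaluate.
\\[1em]
2020 Mathematics Subject Classification: 47H05, 49J53, 68Q17, 90C60
\\[1em]
{\sc keywords:} maximal monotone operators, convex representations,
oracle complexity, Mosco convergence, enlargements
\end{abstract}

\section{Introduction}

Let $X$ be a real Hilbert space, identified with its dual. We regard
operators $T:X\rightrightarrows X$ as subsets of $X\times X$. For
$z=(x,x^*)$ and $z'=(y,y^*)$ put
\[
q(z):=\la x,x^*\ra,\qquad \Phi(z,z'):=\la x,y^*\ra+\la y,x^*\ra,
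\]
so that $q(z-z')=q(z)+q(z')-\Phi(z,z')$. The operator $T$ is
\emph{monotone} if $q(z-z')\ge0$ for $z,z'\in T$, and \emph{maximal
monotone} if, in addition, it has no proper monotone extension. A
\emph{convex representation} of such an operator is a lower
semicontinuous convex function $h:X\times X\to\R\cup\{+\infty\}$ with
$h\ge q$ everywhere and $h=q$ on $T$. These functions form the family
$\ch(T)$. We call $h-q$ the \emph{gap} of $h$, and we write
\[
\J h(z):=\sup_{z'}\ \Phi(z,z')-h(z').
\]

The subject goes back to Krauss~\cite{Kr}, who worked with saddle
functions, and to Fitzpatrick~\cite{Fi}, who introduced $\ch(T)$ and its
least element $\varphi_T$. The family was found again in \cite{BS,MT},
and $\J$ maps it into itself~\cite{BS}. Svaiter~\cite{Sv} proved by
Zorn's lemma that
\begin{equation}\label{eq:sv}
h\in\ch(T),\ h\ge\J h\quad\Longrightarrow\quad
h\ge h_0=\J h_0\ \text{ for some } h_0\in\ch(T);
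\end{equation}
see also \cite{Pe,Gh}. Formulas for fixed points of $\J$, built from
$\varphi_T$, were given by Penot and Z\u{a}linescu~\cite{PZ1} and by
Bauschke and Wang~\cite{BW}. Fixed points are not unique, even for the
identity of $\R$~\cite{BWY}.

The model for this theory is the Fenchel--Young function $f(x)+f^*(x^*)$,
a fixed point that represents $\partial f$. It has two further
properties. It can be computed by convex minimization, and by Attouch's
theorem~\cite{At} it depends continuously on $\partial f$. In contrast,
$\varphi_T$ is defined by a nonconcave maximization. Since $\ch(T)$ is
large, one may hope that a better choice has these two properties for
general $T$. This would make the passage from monotone operators to
convex functions effective, and would give a close analogue of the
$\ve$-subdifferential, as sought in \cite[Section~3]{Sv}. The need for
representations suited to computation is stressed by Juditsky and
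Nemirovski~\cite{JN1,JN2}, who construct them for structured operators.
Our aim is to determine when such choices exist.

We use Minty's coordinates $[u,v]:=(u+v,u-v)$, in which
\[
q([u,v])=|u|^2-|v|^2,\qquad \|[u,v]\|^2=2|u|^2+2|v|^2 .
\]
Maximal monotone operators are exactly the sets $\{[u,N(u)]:u\in X\}$
with $N:X\to X$ nonexpansive~\cite{Mi}. Here
$N(u)=N_T(u)=(I+T)^{-1}(2u)-u$ is the rescaled reflected resolvent. The
\emph{residual} of $z=[u,v]$ is
\[
d_T(z):=|v-N_T(u)|=|x-(I+T)^{-1}(x+x^*)| .
\]
For $0<L\le1$, let $\M_L$ be the class of operators for which $N_T$ is
$L$-Lipschitz. Thus $\M_1$ contains all maximal monotone operators. For
$L<1$, the members of $\M_L$ are strongly monotone and Lipschitz, with
constants $\frac{1-L}{1+L}$ and $\frac{1+L}{1-L}$, and $T-I$ is
$\frac{2L}{1-L}$-Lipschitz.

A \emph{selection} on $\M_L$ is any map $T\mapsto h_T\in\ch(T)$. No
regularity or invariance is assumed. Let $X=\R^n$, and consider a
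randomized algorithm that receives a point $z$ with $d_T(z)\le1$ and may
query $N_T$ adaptively at arbitrary points. It \emph{evaluates the
selection with accuracy $\ve$} if, for all such $T$ and $z$, its output
lies in $[h_T(z)-\ve,h_T(z)+\ve]$ with probability at least $2/3$. The
output $+\infty$ is allowed. Let $Q(n,L,\ve)$ be the least number of
queries with which \emph{some} selection can be evaluated. Let
$Q_{\rm fix}(n,L,\ve)$ be the same number for selections with
$h_T=\J h_T$.

Our main result, Theorem~\ref{th:main}, states that for $n\ge4$, $L<1$
and $\ve\le L^2/4000$,
\[
cL^4(1-L^4)^{-cn}\le Q(n,L,\ve)\le Q_{\rm fix}(n,L,\ve)
\le (n/\ve)^C(1-L^4)^{-Cn}.
\]
Throughout, $c$ and $C$ denote positive absolute constants. So
polynomially accurate evaluation with polynomially many queries is
possible exactly when $L=O((n^{-1}\log n)^{1/4})$. Beyond this threshold
every selection fails, although the operators may be arbitrarily close
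to the identity.

Compare this with a gradient $T=\nabla f\in\M_L$. Its Fenchel--Young gap is
\[
\int_0^1\la T(y+t(x-y))-x^*,x-y\ra\,dt,\qquad y=T^{-1}x^*.
\]
Since $T$ and $T^{-1}$ are obtained by iterating a contraction, this
takes a number of queries that is polynomial in $1/\ve$ and $1/(1-L)$
and independent of $n$. The same iteration solves $x^*\in T(x)$ for any
$T\in\M_L$. Representing a monotone operator is therefore exponentially
harder than solving the inclusions it defines.

Our second result, Theorem~\ref{th:cont}, concerns continuity. In an
infinite-dimensional separable space, Attouch's theorem extends to a
selection on $\M_L$ if and only if $L\le1/\sqrt2$. Such a selection can
consist of fixed points, but it can never commute with translations.
Section~\ref{s:app} treats enlargements and operators given by programs.

We know of no earlier complexity bound that applies to every
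representation. Hiding a random direction from an algorithm is a
standard device~\cite{NY}. The closest result is the lower bound of
Kornowski and Shamir~\cite{KS} for smoothing Lipschitz functions, which
suggested the exponent $1/4$. It assumes queries at bounded distance
and a translation invariance of the algorithm; our gluing construction
needs neither. We pass to a fixed point by the proximal average, as in
\cite{BW}. Convergence of representations is known to imply convergence
of the operators in various senses \cite{PZ2,GMZ,GL}, and \cite{RRS}
relates graph convergence to epi-limits of $\varphi_T$ and its conjugate.
Theorem~\ref{th:cont} answers the converse question for arbitrary
representations.

\section{Proof of the Main Theorem}

We write $g_T:=h_T-q$ for the gap of a selection. All our lower bounds
rest on two elementary inequalities.

\begin{proposition}\label{pr:basic}
Let $g$ be the gap of some $h\in\ch(T)$. For all $u,v,w\in X$ and
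$z,z'\in X\times X$,
\begin{align}
g([u,v])&\ge|v-N_T(w)|^2-|u-w|^2,\label{eq:low}\\
g(z)&\le\tfrac12g(z+z')+\tfrac12g(z-z')+q(z').\label{eq:mid}
\end{align}
\end{proposition}
\begin{proof}
Let $p=[w,N_T(w)]$ and $z=[u,v]$. For $0<t<1$ we have
$q(p+t(z-p))\le(1-t)q(p)+th(z)$. Subtracting $q(p)$, dividing by $t$ and
letting $t\to0$ gives $h(z)\ge q(z)-q(z-p)$, which is \eqref{eq:low}.
Inequality \eqref{eq:mid} is the midpoint convexity of $g+q$.
\end{proof}

\begin{proposition}\label{pr:same}
Suppose that an algorithm evaluates a selection on $\M_L$ with accuracy
$\ve$. Let $T,T'\in\M_L$ satisfy $N_T=N_{T'}$ outside a set $Z$, and let
$d_T(z),d_{T'}(z)\le1$. If the run on $(T,z)$ queries $Z$ with
probability less than $1/3$, then
\[
g_T(z)\le g_{T'}(z)+2\ve,\qquad g_{T'}(z)\le g_T(z)+2\ve.
\]
\end{proposition}
\begin{proof}
Use the same random choices in the two runs. With positive probability
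both outputs are correct and the first run avoids $Z$. The two outputs
are then equal.
\end{proof}

We now build a chain of operators along which the gap must grow from
$0$ to $1$. Fix a unit vector $\nu\in X$ and put
\begin{equation}\label{eq:par}
m:=\lceil200/L^2\rceil,\qquad r:=7/L,\qquad \delta:=r/m .
\end{equation}
Note that $m\delta^2\le49/200$. For $0\le j\le m$ and $u\in X$, let
$T_{j,u}\in\M_L$ be the operator with $N=\psi_{j,u}\nu$, where
\[
\psi_{j,u}(w):=\frac jm\Big(1-\frac{|w-u|}r\Big)_+ .
\]
Given a selection, set $a_j(u):=g_{T_{j,u}}([u,0])$. Then
\begin{equation}\label{eq:ends}
a_0(u)=0,\qquad a_m(u)\ge1,\qquad 0\le a_j(u)\le r^2 .
\end{equation}
The second relation is \eqref{eq:low} with $w=u$. The third follows from
\eqref{eq:mid}, because $[u\pm r\nu,0]\in T_{j,u}$. For a unit vector
$e$, define
\[
Z(u,e):=\{w:\ |w-u|\le2r,\ |\la w-u,e\ra|>\delta/3\}.
\]

\begin{proposition}\label{pr:glue}
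Let $1\le j\le m$, $u\in X$ and $|e|=1$. There is $T'\in\M_L$ such that,
for each of the three pairs $(i,p)=(j,u)$ and $(i,p)=(j-1,u\pm\delta e)$,
we have $N_{T'}=\psi_{i,p}\nu$ outside $Z(p,e)$.
\end{proposition}
\begin{proof}
Let $t(w)=\la w-u,e\ra$ and $\chi_\pm=\min\{1,(\pm3t/\delta-1)_+\}$. Put
\[
\psi:=\psi_{j,u}+\sum_\pm\chi_\pm\,(\psi_{j-1,u\pm\delta e}-\psi_{j,u}).
\]
On each half-space $\pm t\ge0$, this is a convex combination of two
$(1/r)$-Lipschitz functions. They differ by at most $1/m+\delta/r=2/m$,
and the weight is $(3/\delta)$-Lipschitz. Hence $\psi$ is Lipschitz with
constant $1/r+6/(m\delta)=L$.

We have $\psi=\psi_{j,u}$ where $|t|\le\delta/3$, and
$\psi=\psi_{j-1,u\pm\delta e}$ where $\pm t\ge2\delta/3$. Since
$2\delta\le r$, all these functions vanish at distance more than $2r$
from any of the three points $p$. So we may take $N_{T'}=\psi\nu$.
\end{proof}

\begin{proposition}\label{pr:low1}
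If $0<L\le1$ and $\ve\le L^2/4000$, then
$Q(n,L,\ve)\ge cL^4\exp(cnL^4)$.
\end{proposition}
\begin{proof}
Consider an algorithm with $Q$ queries that evaluates a selection. Let
$e$ be uniform in $\{\pm n^{-1/2}\}^n$. By Hoeffding's inequality, for
fixed $w$ and $p$ the event $w\in Z(p,e)$ has probability at most
\[
\beta:=2\exp\Big(-\frac{n(\delta/3)^2}{2(2r)^2}\Big)
=2\exp\Big(-\frac n{72m^2}\Big).
\]
Call $e$ \emph{visible} from $(i,p)$ if the run on $(T_{i,p},[p,0])$
queries $Z(p,e)$ with probability at least $1/3$. This run does not
depend on $e$. By Markov's inequality, the proportion of directions
visible from $(i,p)$ is at most $3Q\beta$.

Suppose that $e$ is visible from none of the three pairs in
Proposition~\ref{pr:glue}. Since $p\notin Z(p,e)$, each point $[p,0]$ has
residual at most $1$ for $T'$. Apply Proposition~\ref{pr:same} at these
three points, and \eqref{eq:mid} to $g_{T'}$. We obtain
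\begin{equation}\label{eq:step}
a_j(u)\le\tfrac12a_{j-1}(u+\delta e)+\tfrac12a_{j-1}(u-\delta e)
+\delta^2+4\ve .
\end{equation}

Now let $u$ be uniform in $\delta n^{-1/2}\{1,\dots,M\}^n$ and
independent of $e$. The laws of $(u\pm\delta e,e)$ are within $n/M$ of
the law of $(u,e)$ in total variation. Hence \eqref{eq:step} fails with
probability at most $9Q\beta+2n/M$. Using $0\le a_i\le r^2$, we get
\[
\E a_j(u)\le\E a_{j-1}(u)+\delta^2+4\ve+r^2(9Q\beta+3n/M).
\]
Sum over $j$, use \eqref{eq:ends}, and let $M\to\infty$. This gives
\[
1\le m\delta^2+4m\ve+9mr^2Q\beta .
\]
As $m\le201/L^2$, the first two terms add up to less than $1/2$.
Therefore $Q\ge(36mr^2)^{-1}\exp(n/(72m^2))$, which is the claim.
\end{proof}

For $L$ near $1$ we need a second construction. Let $n\ge4$ and
$k=\lfloor n/2\rfloor$. Write $u=(u_1,u_2,u_3)$ with $u_1,u_2\in\R^k$, and
fix orthonormal vectors $\nu_1,\nu_2,\nu_3\in\R^n$. Let
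$\theta_1,\theta_2:S^{k-1}\to[0,\pi/2]$ be $1$-Lipschitz for the angular
distance, and suppose that one of them is identically zero. Define
$T(\theta_1,\theta_2)$ by
\begin{equation}\label{eq:cone}
\begin{split}
N(u):=L\big(&|u_1|\cos\theta_1\,\nu_1+|u_2|\cos\theta_2\,\nu_2\\
&+(|u_1|\sin\theta_1-|u_2|\sin\theta_2)\,\nu_3\big),
\end{split}
\end{equation}
where $\theta_i$ is evaluated at $u_i/|u_i|$. By the law of cosines,
$u_i\mapsto|u_i|(\cos\theta_i,\sin\theta_i)$ is nonexpansive. Since one
$\theta_i$ vanishes, $u_1$ and $u_2$ are sent to orthogonal subspaces.
Thus $T(\theta_1,\theta_2)\in\M_L$. For $0<\alpha\le\pi/2$, the point
\[
z_\alpha:=[0,L(\cos\alpha\,\nu_1+\sin\alpha\,\nu_3)]
\]
has residual $L$ for all these operators.

\begin{proposition}\label{pr:cone}
Assume $L^4\sin^4\alpha\ge3(1-L^2)$, and let $g$ be the gap of any
element of $\ch(T(\theta_1,\theta_2))$.

{\rm(a)} If $\theta_1(e)=\theta_1(-e)=\alpha$ for some $e$, then
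$g(z_\alpha)\le1$.

{\rm(b)} If $\theta_2(e)=\alpha$ for some $e$, then $g(z_\alpha)>3$.
\end{proposition}
\begin{proof}
In case (a), the two points $z_\alpha\pm[(e,0,0),0]$ belong to the
operator, and \eqref{eq:mid} applies. In case (b), inequality
\eqref{eq:low} with $w=(0,Re,0)$ gives
\[
g(z_\alpha)\ge L^2+2L^2R\sin^2\alpha-(1-L^2)R^2\qquad(R>0).
\]
The supremum over $R$ is $L^2+L^4\sin^4\alpha/(1-L^2)>3$ if $L<1$, and
$+\infty$ if $L=1$.
\end{proof}

\begin{proposition}\label{pr:low2}
Let $n\ge4$ and $\ve\le1/2$. If $0<1-L^4\le1/100$, then
$Q(n,L,\ve)\ge\frac13(1-L^4)^{-n/40}$. Moreover, $Q(n,1,\ve)=\infty$.
\end{proposition}
\begin{proof}
Take $\alpha$ as in Proposition~\ref{pr:cone}, and for $e\in S^{k-1}$ put
$\theta_e:=(\alpha-\dist(\cdot,\{e,-e\}))_+$. Two opposite caps of radius
$\alpha$ have normalized measure
\[
\int_0^\alpha\sin^{k-2}t\,dt\Big/\int_0^{\pi/2}\sin^{k-2}s\,ds
\ \le\ \sin^{k-1}\alpha,
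\]
as the substitution $\sin t=\sin\alpha\sin s$ shows. Hence, for uniform
$e$, a fixed query distinguishes $T_0:=T(0,0)$ from $T(\theta_e,0)$ with
probability at most $\sin^{k-1}\alpha$. The same holds for
$T(0,\theta_e)$.

Suppose that $Q\sin^{k-1}\alpha<1/3$. Averaging over $e$, we find an
operator of each of the two kinds to which Proposition~\ref{pr:same}
applies, with $T=T_0$ and $z=z_\alpha$. By Proposition~\ref{pr:cone},
\[
3-2\ve<g_{T_0}(z_\alpha)\le1+2\ve,
\]
which is impossible. Thus $Q\ge\frac13\sin^{1-k}\alpha$. For $L=1$ every
$\alpha>0$ is admissible. For $L<1$ we may take
$\sin\alpha=(1-L^4)^{1/8}$, and $k-1\ge n/5$.
\end{proof}

We turn to the upper bound. The gap of $\varphi_T$ is the supremum over
$w$ of the right side of \eqref{eq:low}. We replace this supremum by an
average, or a maximum over a lattice, at every dyadic scale $s$. We also
add $s$ to $|v-N_T(w)|$. This favours the scales comparable to the
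residual, so the finer scales never have to be computed.

\begin{proposition}\label{pr:up}
Let $X=\R^n$ and $0<L<1$. There is a selection on $\M_L$ with
$g_T\le4d_T^2/(1-L)$ and the following property. For any $z$ and
$0<\ve\le1$, the value $g_T(z)$ can be estimated within $\ve d_T(z)^2$,
with probability at least $2/3$, from $C\ve^{-2}(1-L^4)^{-Cn}$ queries.
\end{proposition}
\begin{proof}
Write $N=N_T$, $z=[u,v]$ and $d=d_T(z)$. One query gives $d$. For $s\ge0$
and $w\in\R^n$, put
\[
D_s(w):=(|v-N(w)|+s)^2-|u-w|^2 .
\]
As a function of $z$, the sum $D_s(w)+q(z)$ is convex, being
$2s|v-N(w)|$ plus an affine function. We shall define $g_s$ for
$s\in2^{\mathbb Z}$, with $g_s+q$ convex, and take $g_T:=\sup_sg_s$. Once
we know that $0\le g_T\le4d^2/(1-L)$, it follows that $g_T+q\in\ch(T)$.

\medskip\noindent\emph{Case $L\le1/4$.} Increasing $L$ to $1/(4\sqrt n)$
if necessary changes $nL^4$ by less than $1$. So assume $nL^2\ge1/16$.
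Let $\xi$ be a standard Gaussian vector in $\R^n$, and define
\[
\tau:=\frac{s^2}{100nL^2},\qquad Y:=|v-N(u+\sqrt\tau\,\xi)|+s,\qquad
W:=\exp\frac{Y^2}{2\tau},
\]
\[
g_s(z):=2\tau\log\E W-2s^2 .
\]
Up to an additive constant, $g_s+q$ equals
$2\tau\log\int\exp\big((D_s(w)+q)/(2\tau)\big)\,dw$. It is therefore
convex, by H\"older's inequality.

The variable $Y$ is an $L\sqrt\tau$-Lipschitz function of $\xi$, and its
mean $\mu$ satisfies $|\mu-d-s|\le L\sqrt{\tau n}=s/10$. Gaussian
concentration \cite[Theorem~5.5]{BLM} gives
$\E e^{\lambda(Y-\mu)}\le e^{\lambda^2L^2\tau/2}$ for real $\lambda$.
Write $W^i=\E_\gamma\exp(\gamma Y\sqrt{i/\tau})$, where $\gamma$ is an
independent standard Gaussian variable. We obtain
\begin{equation}\label{eq:mom}
\E W^i\le(1-iL^2)^{-1/2}\exp\frac{i\mu^2}{2\tau(1-iL^2)}\qquad(i=1,2).
\end{equation}
Jensen's inequality gives $\E W\ge\exp(\mu^2/(2\tau))$. Hence
$\mu^2\le g_s+2s^2\le\frac{16}{15}(\mu^2+s^2/100)$, and so
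\[
d^2+1.8\,ds-1.19\,s^2\ \le\ g_s\ \le\ 1.07\,d^2+2.35\,ds-0.69\,s^2 .
\]
If $d=0$, this shows that $g_T(z)=0$. If $d>0$, the left side is at least
$1.6\,d^2$ for the dyadic $s\in(d/2,d]$. The right side never exceeds
$4d^2$, and is less than $1.6\,d^2$ unless $d/5\le s\le4d$.

So $g_T(z)$ is the maximum of at most five values $g_s(z)$. For these
$s$ we have $\tau\le3d^2$ and $\mu\le6.1s$. By \eqref{eq:mom},
\[
\frac{\E W^2}{(\E W)^2}\le2\exp\frac{2L^2\mu^2}{\tau(1-2L^2)}
\le2\exp(10^4nL^4).
\]
By Chebyshev's inequality, $C\ve^{-2}\exp(10^4nL^4)$ samples determine
all five means $\E W$ within a factor $e^{\pm\ve/6}$, with probability at
least $2/3$. The resulting error in $g_T(z)$ is at most $\ve d^2$.
Finally, $\exp(L^4)\le(1-L^4)^{-1}$.

\medskip\noindent\emph{Case $L>1/4$.} Put $b=1-L$ and
$\Lambda_s=\frac s{2\sqrt n}\mathbb Z^n$. Every point of $\R^n$ is within
$s/4$ of $\Lambda_s$. Define
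\[
g_s(z):=\sup_{w\in\Lambda_s}D_s(w)-2s^2/b .
\]
The inequality $|v-N(w)|\le d+L|u-w|$ shows that $D_s\le(d+s)^2/b$, and
that
\begin{equation}\label{eq:near}
D_s(w)\ge0\quad\Longrightarrow\quad |u-w|\le|v-N(w)|+s\le(d+s)/b .
\end{equation}
Let $\Gamma:=\max_{\R^n}D_0\ge d^2$, attained at $w_0$. Since
$D_s=D_0+2s|v-N(w)|+s^2$, we deduce
\begin{equation}\label{eq:upb}
g_s\le\frac{2d^2-(s-d)^2}b,\qquad g_s\le\Gamma+\frac{2sd}b .
\end{equation}
The number $y_0:=|v-N(w_0)|$ is at least $\max\{d,|u-w_0|\}$. For a
lattice point $w$ within $s/4$ of $w_0$, it follows that
\[
D_s(w)\ge(y_0+3s/4)^2-(|u-w_0|+s/4)^2\ge\Gamma+sd .
\]
Thus $g_s\ge\Gamma+sd-2s^2/b$. Together with \eqref{eq:upb}, this gives
$d^2\le g_T\le2d^2/b$.

Let $d>0$. For the dyadic $s\in(bd/8,bd/4]$ we have
$g_s>\Gamma+bd^2/16$. By \eqref{eq:upb}, only the scales
$b^2d/32\le s\le3d$ can then contribute to $g_T(z)$. By \eqref{eq:near},
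only lattice points with $|u-w|\le4d/b\le128s/b^3$ can contribute.
Comparing volumes, we see that there are at most $(C/b^3)^n$ of them at
each scale. Hence $(C/b^4)^n$ queries give $g_T(z)$ exactly. Since
$L>1/4$ and $1-L^4\le4b$, this is a bound of the required form.
\end{proof}

To reach a fixed point we use Moreau envelopes. Let $h$ be proper, convex
and lower semicontinuous on $X\times X$. Put
\[
\env_h(y):=\min_z\ h(z)+\tfrac12\|z-y\|^2,
\]
and let $\prox_hy$ be the minimizer. We recall the following from
\cite{Mo}. A continuous function $F$ is an envelope if and only if $F$
and $\frac12\|\cdot\|^2-F$ are convex. The map
$\prox_h=I-\nabla\env_h$ is nonexpansive, and
\begin{equation}\label{eq:inv}
h(z)=\sup_y\ \env_h(y)-\tfrac12\|y-z\|^2 .
\end{equation}
Finally, $\env_h+\env_{h^*}=\frac12\|\cdot\|^2$. With
$S(x,x^*):=(x^*,x)$, this last identity reads
\begin{equation}\label{eq:envj}
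\env_{\J h}(y)=\tfrac12\|y\|^2-\env_h(Sy).
\end{equation}

We also need a standard fact on minimization from function
values~\cite{NY}. Let $F$ be convex on $\R^l$, and let $B\ge1$ bound both
$|F|$ and the Lipschitz constant of $F$ on the ball of radius $R+1$. Then
$\min_{\|y\|\le R}F$ can be estimated within $\eta\le1$, with failure
probability $\beta$, from a number of values of $F$ that is polynomial
in $l,R,B,1/\eta$ and $\log(1/\beta)$. The values need only be accurate
to the reciprocal of such a polynomial. Indeed, for $\sigma$ uniform on
the unit sphere, $(l/\rho)F(y+\rho\sigma)\sigma$ is an unbiased estimate
of the gradient of the average of $F$ over a ball of radius
$\rho$~\cite{FKM}. An error $\eta'$ in the value changes it by at most
$l\eta'/\rho$. One runs the projected stochastic gradient method with
$\rho=\eta/(8B)$, repeats, and keeps the best value.

\begin{proposition}\label{pr:fix}
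For $n\ge4$, $0<L<1$ and $0<\ve\le1$,
\[
Q_{\rm fix}(n,L,\ve)\le(n/\ve)^C(1-L^4)^{-Cn}.
\]
\end{proposition}
\begin{proof}
Let $h=h_T$ be given by Proposition~\ref{pr:up}, and put $K=4/(1-L)$.
Define the proximal average $P$ by
$\env_P=\frac12(\env_h+\env_{\J h})$. By \eqref{eq:envj} we have
$P=\J P$, and hence $2P(z)\ge\Phi(z,z)=2q(z)$. By \eqref{eq:inv},
\[
P\Big(\frac{z_1+z_2}2\Big)\le\tfrac12h(z_1)+\tfrac12\J h(z_2)
+\tfrac18\|z_1-z_2\|^2 .
\]
Given $z=[u,v]$, take $z_2=[u,N_T(u)]\in T$ and $z_1=2z-z_2$. Since
$\J h(z_2)=q(z_2)$ and $d_T(z_1)=2d_T(z)$, we get $P\le q+2Kd_T^2$. So $P$
is a fixed point in $\ch(T)$.

We now evaluate $P(z)$ when $d_T(z)\le1$. Translating the gap of $h$ by
$z_2$ amounts to replacing $h$ with $h(\cdot+z_2)-\Phi(\cdot,z_2)-q(z_2)$.
This operation commutes with $\J$ and with the proximal average. We may
therefore assume $0\in T$ and $\|z\|\le\sqrt2$.

Then $d_T\le\|\cdot\|$. By \eqref{eq:low} with $w=0$, both $h$ and $P$
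lie between $0$ and $3K\|\cdot\|^2$. Being convex, they are
$12KR$-Lipschitz on the ball of radius $R$. The supremum in
\eqref{eq:inv} for $P$ is attained on $z+\partial P(z)$, and
$\prox_h0=0$. Consequently,
\begin{align*}
P(z)&=\max_{\|y\|\le20K}\ \tfrac12\env_h(y)-\tfrac12\env_h(Sy)
+\tfrac14\|y\|^2-\tfrac12\|y-z\|^2,\\
\env_h(y)&=\min_{\|z'\|\le\|y\|}\ h(z')+\tfrac12\|z'-y\|^2 .
\end{align*}
The first objective equals $\env_P-\frac12\|\cdot-z\|^2$ and is concave.
The second is convex. All radii, values and Lipschitz constants involved
are polynomial in $K$.

Apply the fact recalled above to both problems. It reduces the
evaluation of $P(z)$ to polynomially many evaluations of $h$ with
polynomial accuracy, in terms of $n$, $K$ and $1/\ve$, at points of
residual at most $CK$. Proposition~\ref{pr:up} supplies them, and taking
medians makes the total failure probability less than $1/3$. It remains
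to note that $K\le16/(1-L^4)$.
\end{proof}

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that, for $n\ge4$, $0<L<1$ and
$0<\ve\le L^2/4000$,
\[
cL^4(1-L^4)^{-cn}\le Q(n,L,\ve)\le Q_{\rm fix}(n,L,\ve)
\le(n/\ve)^C(1-L^4)^{-Cn}.
\]
No selection on the class of all maximal monotone operators of $\R^n$
can be evaluated with accuracy $1/2$ by a bounded number of queries.
\end{theorem}
\begin{proof}
If $1-L^4\ge1/100$, then $-\log(1-L^4)\le5L^4$, and the lower bound
follows from Proposition~\ref{pr:low1}. Otherwise it follows from
Proposition~\ref{pr:low2}, which also gives the last assertion. The
upper bound is Proposition~\ref{pr:fix}.
\end{proof}

The restriction on $\ve$ has the right order for small $L$. Indeed,
$d_T^2\le\varphi_T-q\le d_T^2/(1-L^2)$, so a single query gives
$\varphi_T$ with accuracy $L^2/(1-L^2)$.

The lower bounds hold even if the algorithm only has to estimate
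$\min\{g_T(z),50/L^2\}$. Proposition~\ref{pr:same} then applies to the
truncated gaps. This suffices, because the proofs compare gaps only with
numbers below $r^2+1\le50/L^2$.

\section{Continuous Selections}

In this section $X$ is separable and infinite-dimensional, and $(e_k)$
is an orthonormal sequence. We write $T_k\to T$ if $N_{T_k}\to N_T$
pointwise. This is graph convergence~\cite{At}, and it is metrizable on
$\M_L$ because the maps $N_T$ are equi-Lipschitz.

Recall that $h_k$ \emph{epi-converges} to $h$ if
$\liminf h_k(z_k)\ge h(z)$ whenever $z_k\to z$, and every $z$ has a
\emph{recovery sequence} $z_k\to z$ with $h_k(z_k)\to h(z)$. For
\emph{Mosco convergence}, the first condition is also required of weakly
convergent sequences.

For $T\in\M_L$, let $A(T)$ be the set of pairs $(z,t)$ for which there
are $T_k\to T$ in $\M_L$ and $z_k\in T_k$ with $z_k\rightharpoonup z$ and
$q(z_k)\to t$. It contains $(z,q(z))$ for every $z\in T$. Define
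\[
F(T):=\{h\in\ch(T):\ h=\J h,\ \ h(z)\le t\text{ for all }(z,t)\in A(T)\}.
\]
Call a set of pairs \emph{admissible} if $t+t'\ge\Phi(z,z')$ for any two
of its elements $(z,t)$ and $(z',t')$, distinct or not.

\begin{proposition}\label{pr:adm}
Let $L\le1/\sqrt2$ and $T\in\M_L$. Then $A(T)$ is admissible. If $B$ is
admissible and contains $A(T)$, some $h\in F(T)$ satisfies $h(z)\le t$
for all $(z,t)\in B$. In particular, $F(T)\ne\emptyset$.
\end{proposition}
\begin{proof}
Let $(z,t),(z',t')\in A(T)$ come from sequences $z_k=[u_k,v_k]$ and
$z'_l=[u'_l,v'_l]$. Let $u,u'$ be the weak limits of $u_k,u'_l$. Passing
to subsequences, assume $|u_k-u|\to\rho$ and $|u'_l-u'|\to\rho'$. For
every fixed $w$,
\[
\limsup_k|v_k-N_T(w)|\le L\sqrt{|u-w|^2+\rho^2},
\]
and likewise for $v'_l$. Choose $w$ dividing the segment from $u$ to $u'$
in the ratio $\rho:\rho'$, or anywhere on it if $\rho=\rho'=0$. The
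triangle inequality gives
\begin{align*}
\limsup_k\limsup_l|v_k-v'_l|^2&\le L^2\big(|u-u'|^2+(\rho+\rho')^2\big)\\
&\le|u-u'|^2+\rho^2+\rho'^2=\lim_k\lim_l|u_k-u'_l|^2 .
\end{align*}
Hence $t+t'-\Phi(z,z')=\lim_k\lim_lq(z_k-z'_l)\ge0$.

The inequality defining admissibility is affine and continuous in each
pair separately. So the closed convex hull of $B+(\{0\}\times\R_+)$ is
admissible. This hull is the epigraph of a function $U$ with $U\ge q$,
$U=q$ on $T$, and $U\ge\J U$. Now apply \eqref{eq:sv} to $U$.
\end{proof}

\begin{proposition}\label{pr:lsc}
Let $L\le1/\sqrt2$, let $T_k\to T$ in $\M_L$, and let $h\in F(T)$. Take
$\eta>0$ and finitely many points $z_i$ with $h(z_i)<\infty$. For all
large $k$ there is $h_k\in F(T_k)$ with $h_k(z_i)\le h(z_i)+\eta$ for
every $i$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr:adm}, it suffices to show that $A(T_k)$ remains
admissible when the pairs $(z_i,h(z_i)+\eta)$ are added. Two added pairs
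satisfy the inequality because $h=\J h$.

Suppose that it fails, for some $i$ and infinitely many $k$, between the
$i$-th added pair and an element of $A(T_k)$. By the definition of
$A(T_k)$, along a subsequence there are $T'_k\to T$ in $\M_L$ and
$p_k\in T'_k$ such that
\[
q(p_k)+h(z_i)+\eta<\Phi(p_k,z_i).
\]
In particular $q(p_k-z_i)<0$. Writing $z_i=[u,v]$ and
$p_k=[w_k,N_{T'_k}(w_k)]$, we get
\[
|w_k-u|\le L|w_k-u|+|N_{T'_k}(u)-v| .
\]
So $(p_k)$ is bounded. A subsequence yields $(p,t)\in A(T)$ with
$t+h(z_i)+\eta\le\Phi(p,z_i)$. Since $h(p)\le t$, this contradicts
$h=\J h$.
\end{proof}

We say that a selection \emph{commutes with translations} if
$g_{T+p}(z+p)=g_T(z)$ for all $T$, $z$ and $p$. The Fitzpatrick and
Fenchel--Young functions have this property.

\begin{theorem}\label{th:cont}
Let $X$ be separable and infinite-dimensional, and let $0<L\le1$.

{\rm(i)} If $L\le1/\sqrt2$, there is a selection on $\M_L$ with
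$h_T=\J h_T$ such that $h_{T_k}$ Mosco-converges to $h_T$ whenever
$T_k\to T$.

{\rm(ii)} If $L>1/\sqrt2$, there is a sequence $T_k\to I$ in $\M_L$ such
that no sequence $h_k\in\ch(T_k)$ epi-converges.

{\rm(iii)} Whatever $L$ is, no selection on $\M_L$ both commutes with
translations and turns graph convergence into epi-convergence.
\end{theorem}
\begin{proof}
(i) Fix a dense sequence $(y_i)$ in $X\times X$. The map
\[
\Psi(h):=(\env_h(y_i),\prox_hy_i)_{i\in\mathbb N}
\]
is injective and takes values in the Fr\'echet space
$(\R\times X\times X)^{\mathbb N}$. By \eqref{eq:inv} and
\eqref{eq:envj}, we have $h\in F(T)$ if and only if, for all $y$ and all
$(z,t)\in A(T)$,
\begin{equation}\label{eq:lin}
\env_h(y)+\env_h(Sy)=\tfrac12\|y\|^2,\qquad
\env_h(y)\le t+\tfrac12\|y-z\|^2 .
\end{equation}
Envelopes form a convex set, and $\prox_h$ is an affine function of
$\env_h$. So $\Psi(F(T))$ is convex.

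This set is also closed. If $\Psi(h_k)$ converges, the nonexpansive maps
$\prox_{h_k}$ converge everywhere. By integration, so do the functions
$\env_{h_k}$. Their limit is an envelope satisfying \eqref{eq:lin}, and
its gradient is the limit of the gradients.

Next we show that $T\mapsto\Psi(F(T))$ is lower semicontinuous. Let
$T_k\to T$ and $h\in F(T)$, and let $Y=SY$ be a finite set. Apply
Proposition~\ref{pr:lsc} to the points $\prox_hy$, $y\in Y$. It gives
$\env_{h_k}\le\env_h+\eta$ on $Y$. The identity in \eqref{eq:lin} then
gives $\env_{h_k}\ge\env_h-\eta$ on $Y$. By strong convexity, for
$y\in Y$ and $z=\prox_hy$,
\[
\tfrac12\|z-\prox_{h_k}y\|^2\le h_k(z)+\tfrac12\|z-y\|^2-\env_{h_k}(y)
\le2\eta .
\]
Since $Y$ and $\eta$ are arbitrary, lower semicontinuity follows.

Michael's theorem states that a lower semicontinuous map from a metric
space to the nonempty closed convex subsets of a Fr\'echet space has a
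continuous selection (\cite{Mc}, \cite[Theorem~17.66]{AB}). We obtain
$h_T\in F(T)$ with $T\mapsto\Psi(h_T)$ continuous.

If $T_k\to T$, the proximal maps and envelopes of $h_{T_k}$ converge
pointwise to those of $h_T$. So the subdifferentials converge in graph,
and $h_{T_k}(\prox_{h_{T_k}}y)\to h_T(\prox_{h_T}y)$. By Attouch's
theorem \cite[Theorem~3.66]{At}, these two properties imply Mosco
convergence.

(ii) We may assume $L<1$. Put $R=L^2/(1-L^2)>1$, and define
\[
N_{T_k}(w):=\begin{cases}
L\,(1-\dist(w,\{e_k,-e_k\}))_+\,\nu,&k\text{ even},\\
-L\,(R-|w-Re_k|)_+\,\nu,&k\text{ odd}.
\end{cases}
\]
These maps tend to $0$ pointwise, so $T_k\to I$. Suppose that
$h_k\in\ch(T_k)$ epi-converges to $h$, and let $z=[0,L\nu]$. For even $k$
we have $z\pm[e_k,0]\in T_k$, so $h(z)-q(z)\le1$ by \eqref{eq:mid}. For
odd $k$, apply \eqref{eq:low} with $w=Re_k$ along a recovery sequence for
$z$. This gives
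\[
h(z)-q(z)\ge L^2(1+R)^2-R^2=R>1,
\]
a contradiction.

(iii) Suppose that such a selection exists. Then the numbers $a_j(u)=a_j$
in \eqref{eq:ends} do not depend on $u$. Fix $j\ge1$, and let $T'_k$ be
given by Proposition~\ref{pr:glue} with $u=0$ and $e=e_k$. Each $w$ lies
outside $Z(0,e_k)$ for large $k$. Therefore
\[
T'_k\to T_{j,0},\qquad T'_k-[\pm\delta e_k,0]\to T_{j-1,0}.
\]
By the last two limits, there are $z^\pm_k\to0$ with
$g_{T'_k}(z_k^\pm+[\pm\delta e_k,0])\to a_{j-1}$. The midpoint of these
two arguments tends to $0$, and the value of $q$ at half their
difference tends to $\delta^2$. Inequality \eqref{eq:mid} and the first
limit now give $a_j\le a_{j-1}+\delta^2$. Hence $1\le a_m\le m\delta^2$,
contrary to \eqref{eq:par}.
\end{proof}

\section{Application}\label{s:app}

The $\ve$-subdifferential has a closed graph, increases with its
parameter, and satisfies the transportation formula. By \cite{BS}, the
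enlargements of $T$ with these three properties are exactly the maps
\[
E_T(\eta,x)=\{x^*:\ h(x,x^*)\le\la x,x^*\ra+\eta\},\qquad h\in\ch(T).
\]
Fixed points of $\J$ give the maximal additive ones
\cite[Section~3]{Sv}.

Suppose that such an enlargement is assigned to each $T\in\M_L$.
Consider a randomized test of the relation $x^*\in E_T(\eta,x)$, which
may answer arbitrarily when the gap is within $\ve/2$ of $\eta$.
Bisection on $\eta$ then estimates $\min\{g_T,50/L^2\}$ within $\ve$. So
the lower bound of Theorem~\ref{th:main} holds for the test, up to a
factor polylogarithmic in $1/\ve$. Thus \emph{no extension of the
$\ve$-subdifferential with these three properties has a polynomial
membership test} on $\M_L$, once $L$ is of larger order than
$(n^{-1}\log n)^{1/4}$. Up to that order, Proposition~\ref{pr:fix} gives
a maximal additive enlargement whose test takes polynomially many
queries at points of residual at most $1$.

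The difficulty persists when the operator is given by a program rather
than an oracle. Call a family $(T_y)$, indexed by binary strings,
\emph{explicit} if it has two properties. First, $N_{T_y}(u)$ can be
computed within $2^{-l}$ in time polynomial in $l$ and the lengths of
$y$ and of the rational vector $u$. Second, $T_y\in\M_L$ with $1/(1-L)$
polynomially bounded in the length of $y$.

\begin{theorem}\label{th:np}
{\rm(i)} There is an explicit family $(T_y)$ on which, for every
selection $T\mapsto h_T$, computing $h_{T_y}(z)$ within $1/4$ is NP-hard
under Turing reductions.

{\rm(ii)} Let $A_1$ and $A_2$ be disjoint languages in NP. There are an
explicit family $(T_y)$ and rational points $z_y$, computable in
polynomial time, such that \emph{every} $h\in\ch(T_y)$ satisfies
\[
y\in A_1\Rightarrow h(z_y)\le q(z_y)+1,\qquad
y\in A_2\Rightarrow h(z_y)>q(z_y)+3 .
\]
\end{theorem}
\begin{proof}
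For $k\ge2$ take $n=2k$, $\tan(\alpha/2)=1/(2k)$ and
$L=1-1/(100k^4)$, and let $\nu_1,\nu_2,\nu_3$ be coordinate vectors. Then
$z_\alpha$ is rational and $16/(17k)\le\sin\alpha\le1/k$. So the
hypothesis of Proposition~\ref{pr:cone} holds.

Let $B$ be a Boolean circuit with $k-1$ inputs in $\{\pm1\}$. Let $V_B$
be the set of vectors $\sigma/\sqrt k$, with $\sigma\in\{\pm1\}^k$, such
that $B$ accepts $(\sigma_1\sigma_2,\dots,\sigma_1\sigma_k)$. Note that
$V_B=-V_B$. On $S^{k-1}$ put $\theta_B:=(\alpha-\dist(\cdot,V_B))_+$,
which is zero if $V_B$ is empty.

Since $\sin\alpha\le1/\sqrt k$, the open cap of radius $\alpha$ about
$\sigma/\sqrt k$ lies in the orthant of $\sigma$. Hence $\theta_B$ is
computed at a point by running $B$ once, on the signs of that point. The
operators \eqref{eq:cone} built from such functions are therefore
explicit.

For (i), consider $T(\theta_B,0)$ and $T(0,\theta_B)$. If $B$ accepts
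nothing, they are the same operator, and the selection gives them the
same gap at $z_\alpha$. Otherwise, by Proposition~\ref{pr:cone}, the
first gap is at most $1$ and the second exceeds $3$. Two evaluations
thus decide whether $B$ is satisfiable.

For (ii), let $B_1$ and $B_2$ be circuits, with the same number of
inputs, that verify witnesses for $y\in A_1$ and $y\in A_2$. At most one
of them is satisfiable, so $T_y:=T(\theta_{B_1},\theta_{B_2})$ is
defined. Take $z_y=z_\alpha$ and apply Proposition~\ref{pr:cone}.
\end{proof}

In part (ii) the representation may depend on the program and not only
on the operator. Let $A_1$ and $A_2$ consist of the pairs $(a,i)$ for
which the $i$-th bit of the sorted prime factorization of the integer
$a$ is $0$ and $1$, respectively. We obtain explicit, strongly monotone,
Lipschitz operators for which evaluating any convex representation at
all is as hard as factoring integers.

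We do not know the optimal constants in the exponents of
Theorem~\ref{th:main}, nor what replaces the threshold $1/\sqrt2$ in
other reflexive spaces.

\end{document}
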